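# An Online Local Lemma and Tight Bounds for Sparse Vector Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A large system has many resources, but a single request usually uses few of them. Offline, the Lovász Local Lemma turns such sparsity into guarantees that do not depend on the size of the system. We determine how much of this survives when decisions are irrevocable. Our main results are:

- An **online local lemma**. Suppose each of $n$ bad events has probability at most $p$, depends on at most $w$ variables, and shares variables with at most $\Delta$ events. A one-pass rule avoids all of them with high probability if $p\le c/(w\Delta^2\log\Delta\log n)$. The factor $\log n$ is necessary, up to $\mathrm{poly}(\log\log n)$ factors.
- For **identical machines**, the optimal competitive ratio of vector scheduling for every dimension $d$ and every sparsity $s$. For small $s$ it is $\Theta(\min\{s,\sqrt{\log d}\})$ for deterministic algorithms and $\Theta(\min\{s,\sqrt{\log\log d}\})$ for randomized ones. The $\Theta(\log d/\log\log d)$ bound of Im, Kell, Kulkarni and Panigrahi is the case $s=d$. The bounds extend to all $L_r$ norms.
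- For **unrelated machines**, an optimal online rounding of fractional vector schedules.

## 1 Introduction

In vector scheduling [CK04], jobs with $d$-dimensional loads must be assigned to $m$ machines. Im et al. [IKKP15] showed that the deterministic competitive ratio on identical machines is $\Theta(\log d/\log\log d)$. Azar, Cohen and Panigrahi [ACP18] showed that randomization does not help.

Both lower bounds use jobs that load a great many dimensions. If dimensions are links, disks or time slots, a job touches few of them. Offline, one can then replace $d$ by the number of dimensions that a job touches [LLRS01, HS13]. The reason is the Lovász Local Lemma [EL75]. Its algorithmic versions postpone decisions [Bec91, Alo91] or revise them [MT10], and an online algorithm can do neither.

All randomized guarantees below are against an oblivious adversary. We write $L(x)=\ln x/\ln(2+\ln x)$.

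**The local lemma.** Suppose independent variables arrive one at a time, and each must be given a value on arrival. The algorithm sees how each value would change the conditional probabilities of the bad events. The following game captures this, with some extra generality that we need for scheduling.

**Definition 1 (risk game).** There are $n$ *events* and a finite sequence of sets $S_1,S_2,\ldots\subseteq[n]$, fixed in advance and unknown to the algorithm. Each event lies in at most $w$ sets. It shares a set with at most $\Delta\ge2$ events, counting itself.

Each event $v$ has a *risk* $X_v\ge0$, initially at most $p$. At step $t$ the algorithm is shown finitely many options, a distribution $\mu_t$ with full support on them, and the risks $X_v(o)$ that option $o$ would produce. These satisfy
$$\mathbb E_{o\sim\mu_t}X_v(o)\le X_v\ \text{ for all } v,\qquad X_v(o)=X_v\ \text{ for } v\notin S_t .$$
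The algorithm picks an option. Everything except the sets $S_t$ may depend on its earlier choices. An event *occurs* if its risk ever reaches 1.

If $np<1$, minimizing the total risk at each step avoids all events [ES73]. Randomization reduces the dependence on $n$ exponentially.

**Theorem 1.** There is a randomized online algorithm under which each event occurs with probability at most
$$2\exp\Big(-\frac{1}{100\,p\,w\Delta^2\ln\Delta}\Big).$$
In particular, no event occurs with probability at least $1-\eta$, provided that
$$100\,p\,w\Delta^2\ln\Delta\cdot\ln(2n/\eta)\le1. \tag{1}$$

An example is online satisfiability. All clauses have width $w$, and each variable arrives with the list of its signed occurrences. Here $p=2^{-w}$.

**Theorem 2.** For all integers $a,b\ge1$ there is a distribution over satisfiable formulas on which every online algorithm fails with probability at least $0.99$. The formulas have $n$ clauses of width $w=a+b$, where $\log n=\Theta(a2^b)$. Each variable occurs at most $2^a$ times, and $\Delta\le2^a+b$.

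So when every variable occurs at most twice, the threshold width for online satisfiability is $\log_2\log n\pm O(\log\log\log n)$. Taking $2^a\ge b$ shows that $p=O(\log\Delta/(\Delta\log n))$ need not suffice. We do not determine the optimal exponent of $\Delta$, which lies between 1 and 2.

**Identical machines.** Job $j$ has load $a_j(k)\ge0$ in dimension $k\in[d]$. It is *$s$-sparse* if at most $s$ of these entries are nonzero. The makespan is the largest load of a machine in a dimension. Competitive ratios are taken in the worst case over $m$. For $3\le s\le D$ define
$$h=\max\{\ln s,\sqrt{\ln D}\},\qquad G(s,D)=\frac{h}{\ln(2+h^2/\ln D)},\qquad g(s,D)=\min\{s,G(s,D)\}.$$

**Theorem 3.** For all $3\le s\le d$, the optimal competitive ratio for the makespan with $s$-sparse jobs is $\Theta(g(s,d))$ for deterministic algorithms and $\Theta(g(s,s\ln d))$ for randomized algorithms.

The main regimes are as follows.

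| Algorithms | Sparsity | Optimal ratio |
|---|---|---|
| deterministic | $\ln s\le\sqrt{\ln d}$ | $\Theta(\min\{s,\sqrt{\log d}\})$ |
| deterministic | $s=d$ | $\Theta(\log d/\log\log d)$ |
| randomized | $\ln s\le\sqrt{\ln\ln d}$ | $\Theta(\min\{s,\sqrt{\log\log d}\})$ |
| randomized | $s\ge\ln d$ | $\Theta(\log s/\log\log s)$ |

For instance, at $s=\lceil\ln d\rceil$ randomization improves the ratio exponentially, although it gives nothing at $s=d$.

**Other norms.** As in [IKKP15], assume here that the total load in each dimension is known in advance. In each dimension, divide the $L_r$ norm of the machine loads by the best possible value for that dimension. The *$L_r$ ratio* is the largest of these quotients.

**Corollary 4.** Let $g$ be the deterministic or randomized bound of Theorem 3. One algorithm of the same kind has expected $L_r$ ratio $O(g^{1-1/r})$ for all $r\ge1$. This is tight for each $r$.

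**Unrelated machines.** Here the load vector $a_{ij}$ depends on the machine $i$, and the competitive ratio is $\Theta(\log m+\log d)$ [MRT13, IKKP15]. One can do better when a good fractional schedule is available online, for example from predictions. In *online rounding*, job $j$ arrives with vectors $a_{ij}\in[0,1]^d$ and a distribution $(x_{ij})_i$ over machines. We are promised that $\sum_jx_{ij}a_{ij}(k)\le1$ for all $i,k$.

**Theorem 5.** Let $m\ge3$. If all $a_{ij}$ are $s$-sparse, a randomized online rounding has makespan $O(L(s\ln(md)))$ with probability at least $1-1/(md)$. For $s=d$ this is
$$O\Big(\frac{\log d}{\log\log d}+\frac{\log\log m}{\log\log\log m}\Big),$$
which is optimal whenever $m\ge\ln d$.

### 1.1 Our Techniques

The algorithm of Theorem 1 samples from $\mu_t$ with an exponential penalty on the total risk. The difficulty is that protecting one event pushes risk onto its neighbors, and these pushes can travel arbitrarily far. Our analysis undoes the penalty on a cluster of events only. Risk may enter the cluster through its boundary. We therefore define the cluster by independent exponential thresholds. The probability that a boundary event stays outside then cancels the effect of the risk that it can supply.

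The square roots in Theorem 3 come from splitting the machines into tiers. A job moves to the next tier when one of its dimensions is overloaded in the current one. With $\tau$ tiers and loads of order $\tau$, sparsity lets each tier reduce the number of overloaded dimensions by a factor $e^{\Omega(\tau)}$. Together the tiers handle $e^{\Omega(\tau^2)}$ dimensions. We express this cascade as one risk game, so that Theorem 1 replaces $d$ by $s\ln d$.

For the lower bounds, the adversary keeps, for each machine, a pool of dimensions that are already loaded on it. If the algorithm uses few machines, their pools advance cheaply. If it uses many, then many pools advance at once.

### 1.2 Related Work

**Local lemma.** Counting independent sets that are connected at distance two follows Beck [Bec91] and Alon [Alo91]. Under the exponential condition $p<2^{-\Delta}$, variables can be fixed sequentially and deterministically when the dependency graph is known [BMU19, BGR20].

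**Online rounding.** For $d=1$, Lattanzi et al. [LLMV20] gave an $O((\log\log m)^3)$ rounding and an $\Omega(\log\log m/\log\log\log m)$ lower bound. Li and Xian [LX21] matched the lower bound. These are the closest precursors of Theorem 1. They pass failed jobs to a second procedure, at the cost of extra load, which has no analogue for general events. Sparsifying the fractional solution first also follows this line of work. Altschuler and Tikhomirov [AT25] found a doubly logarithmic threshold for online balancing of random sparse vectors.

**Lower bounds.** Coloring each job after the algorithm has placed it follows [HS94, IKKP15]. Making an adaptive adversary oblivious by guessing and repeating follows Bar-Noy, Motwani and Naor [BMN92]. Lemma 8 is the bound of [ACP18], and we include a short proof for completeness.

## 2 The Online Local Lemma

### 2.1 Lower Bound

We prove Theorem 2.

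**Instance construction.** A gadget has $2^b$ groups of $2^a$ clauses. First, each group receives $a$ variables of its own, with one clause for each sign pattern. Exactly one clause per group remains unsatisfied. The adversary guesses which, uniformly at random.

The guessed clauses then play a knockout tournament with $b$ rounds. A match is a new variable that occurs positively in one clause and negatively in the other. The adversary guesses its value uniformly and advances the clause whose literal is false under the guess. Finally, all clauses are padded to width $a+b$ with private variables.

The instance consists of $5\cdot2^{(a+1)2^b}$ independent gadgets.

**Instance analysis.** A gadget is satisfiable. The two finalists can be satisfied by variables of their groups, and every other clause has a private variable.

Whatever happened in earlier gadgets, all guesses in a gadget are right with probability at least $2^{-(a+1)2^b}$. In that case the tournament winner is violated. So the algorithm succeeds with probability at most $e^{-5}<0.01$. ∎

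### 2.2 Upper Bound

**Algorithm definition.** Let $\lambda=1/(100\,p\,w\Delta^2\ln\Delta)$, and let $\delta_t(o)=\sum_v(X_v(o)-X_v)$. Choose option $o$ with probability $Q_t(o)$ proportional to $\mu_t(o)e^{-\lambda\delta_t(o)}$.

**Algorithm analysis.** Since $\mathbb E_{\mu_t}\delta_t\le0$, Jensen's inequality shows that the normalizing constant is at least 1. Hence
$$Q_t(o)\,e^{\lambda\delta_t(o)}\le\mu_t(o). \tag{2}$$
We write $\delta_t$ for the value at the chosen option, and $X_v^t$ for the risk after step $t$.

Fix an event $v_0$. Let $T$ be the first time its risk reaches 1, or the last step if this never happens. Let $X_v^*=\max_{t\le T}X_v^t$.

For the analysis only, draw independent exponential thresholds $\theta_v$ of rate $\lambda w$, independently of the run. Call $v$ *hot* if $X_v^*\ge\theta_v$.

Two events are adjacent if they lie in a common set $S_t$. A *skeleton* is a set $I\ni v_0$ of pairwise nonadjacent events that is connected when events at distance exactly 2 are joined. Let $\partial I$ be the set of events at distance exactly 2 from $I$. Let $\mathcal E_I$ be the following condition:

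> $v_0$ occurs, every event of $I\setminus\{v_0\}$ is hot, and no event of $\partial I$ is hot.

If $v_0$ occurs, then some $\mathcal E_I$ holds. To see this, start from $I=\{v_0\}$ and add hot events of $\partial I$, one at a time, while there are any.

**Claim.** If $|I|=j$, then $\Pr[\mathcal E_I]\le e^{-\lambda+\lambda p\Delta j}\,(0.12/\Delta^2)^{j-1}$.

*Proof.* Condition on the thresholds of $I\setminus\{v_0\}$. Let $B$ consist of $I$ and its neighbors, so that $|B|\le\Delta j$. Let $V$ be the set of steps $t$ with $S_t\cap B\ne\emptyset$.

For $v\in I\setminus\{v_0\}$, let $W_v^t=X_v^t/\theta_v$ until this quotient first reaches 1, and let $W_v^t=1$ from that time on. Define
$$M_t=\exp\Big(\lambda\sum_{t'\le t,\ t'\in V}\delta_{t'}\Big)\prod_{v\in I\setminus\{v_0\}}W_v^t .$$

A step outside $V$ does not change $M_t$. A step in $V$ changes at most one factor $W_v$, because the events of $I$ are nonadjacent. That factor does not increase in expectation under $\mu_t$. By (2), $M_t$ is therefore a supermartingale under the algorithm's choices, and
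$$\mathbb E M_T\le\prod_{v\in I\setminus\{v_0\}}\min\{1,p/\theta_v\}. \tag{3}$$

Suppose that $v_0$ occurs and that all of $I\setminus\{v_0\}$ is hot. Then every $W_v^T$ equals 1. We bound the sum in the exponent of $M_T$ in two parts.

- All steps that affect an event of $B$ lie in $V$. So the increments of these events telescope, and their total is at least $1-p|B|$.
- Any other event $v$ affected by a step in $V$ lies in $\partial I$. It contributes at most $w$ increments, each at least $-X_v^*$.

Thus
$$M_T\ge e^{\lambda-\lambda p\Delta j}\exp\Big(-\lambda w\sum_{v\in\partial I}X_v^*\Big).$$
Given the run, the last factor is exactly the probability that no event of $\partial I$ is hot. So the conditional probability of $\mathcal E_I$ is at most $e^{-\lambda+\lambda p\Delta j}\,\mathbb EM_T$.

It remains to average (3) over the thresholds. Put $u=\lambda wp=1/(100\Delta^2\ln\Delta)$. For $\Delta\ge2$,
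$$\mathbb E\min\{1,p/\theta_v\}=\int_0^\infty\min\{1,u/x\}\,e^{-x}dx\le u\,(2+\ln(1/u))\le12u\ln\Delta=0.12/\Delta^2. \qquad∎$$

In a graph of maximum degree $\Gamma$, at most $(e\Gamma)^{j-1}$ connected $j$-vertex sets contain a given vertex [BCKL13]. So there are at most $(e\Delta^2)^{j-1}$ skeletons of size $j$. Since $\lambda p\Delta\le0.01$,
$$\Pr[v_0\text{ occurs}]\le e^{-\lambda}\sum_{j\ge1}e^{0.01j}(0.12e)^{j-1}\le2e^{-\lambda}.$$
A union bound over $v_0$ completes the proof of Theorem 1. ∎

## 3 Identical Machines

Throughout this section, $D=d$ for deterministic algorithms and $D=s\ln d$ for randomized ones. We write $\Lambda=\ln D$, $G=G(s,D)$ and $g=g(s,D)$. Note that $1\le h\le\Lambda$, and hence $G\ge h/\ln(2+h)\ge L(s)$.

### 3.1 Lower Bounds

Fix an integer $c\ge1$ and take $m=2c$ machines. All jobs are 0/1 vectors. The adversary will force makespan $c$ while the optimum is at most 2.

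#### 3.1.1 Deterministic algorithms

After the algorithm places a job, the adversary gives it a *color* in $[m]$. A dimension is an *$(i,\ell)$-stack* if exactly $\ell$ jobs use it, all of them are on machine $i$, and their colors are distinct. An unused dimension is an $(i,0)$-stack.

New jobs will use only stacks. So in every dimension, all jobs except possibly the last have distinct colors. Scheduling the jobs by color therefore gives makespan at most 2.

The adversary stops when an $(i,c)$-stack appears. Until then, each stack misses more than half of the colors. When a job goes to machine $i$, the adversary picks a color missing from at least half of the job's stacks that belong to $i$. These stacks grow by one.

Each machine $i$ has a *level* $\ell_i$, initially 0, and a *pool* of $(i,\ell_i)$-stacks. The pools are disjoint, and a stack leaves its pool when a job uses it. To *promote* $i$ means to increase $\ell_i$ by one and to replace its pool by stacks that have grown to the new height.

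**Lemma 6.** Makespan $c$ can be forced with $2c$-sparse jobs, using $2^{O(c^2)}$ jobs and dimensions.

*Proof.* Let $R=3mc+1$, and start each pool with $2^R$ dimensions. Round $\rho=1,\dots,R$ has $N_\rho=2^{R-\rho}$ jobs. Each job takes one stack from every pool.

At the end of round $\rho$, promote every machine that has received at least $N_\rho$ jobs since its last promotion (or since the start). Its new pool has at least $N_\rho$ stacks, which is more than the number of jobs still to come.

Suppose that no machine reaches level $c$. Let $f_{i\rho}$ be the fraction of round $\rho$ placed on machine $i$. The promotions of $i$ cut the rounds into at most $c$ intervals. Consider an interval with last round $b$, and an earlier round $\rho$ in it. Machine $i$ was not promoted after round $b-1$, so $f_{i\rho}N_\rho<N_{b-1}$. That is, $f_{i\rho}<2^{-(b-1-\rho)}$.

The sum of $f_{i\rho}$ over the interval, including round $b$, is thus at most 3. Hence $R=\sum_{i,\rho}f_{i\rho}\le3mc$, a contradiction. ∎

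Denser jobs can take many stacks from each pool, and this saves dimensions.

**Lemma 7.** For every integer $B\ge4$, makespan $c$ can be forced with $B^{O(c)}$-sparse jobs, using $B^{O(c+c^2/B)}$ jobs and dimensions.

*Proof.* Let $S=(20B)^{2c}$ and $E=\lceil4c/B\rceil$. There are $E$ epochs, with parameters $N=S^{E-1},\dots,S,1$. The epoch with parameter $N$ has $cBN$ jobs. We maintain that every pool has at least $SN$ stacks when the epoch starts. Initially this takes $mS^E$ dimensions.

Fix a machine $i$ and an epoch. A *period* of $i$ begins at the start of the epoch or at a promotion of $i$. It ends with a promotion as soon as $i$ has received $N$ jobs in it, or else at the end of the epoch. Each period has a parameter $A$ such that the pool starts with at least $AN$ stacks. In the first period, $A=S$.

Consider the $u$-th job issued during the period, and let $y=\lceil u/N\rceil$. This job takes $\lfloor A/(4y^2)\rfloor$ stacks from the pool of $i$. Since $\sum_y1/(4y^2)<1/2$, fewer than $AN/2$ stacks are used in the period. If the period ends at value $y$, the next one has parameter $A/(16y^2)$.

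We check that the pools are large enough. Machine $i$ has at most $c$ periods in the epoch. Their final (or current) values $y_1,y_2,\ldots$ sum to at most $cB+c$. Using $y\le Be^{y/B}$,
$$\prod_q16y_q^2\le(16B^2)^c\,e^{2(cB+c)/B}\le S.$$
So $A\ge16y^2$ at all times. Each job therefore takes at least $A/(8y^2)$ stacks of $i$, and at least half of them grow if the job goes to $i$. After $N$ such jobs, the new pool has the required size. Also, at least $N$ stacks remain in the pool at the end of the epoch, as the next epoch requires.

A period that ends without a promotion accounts for fewer than $N$ jobs on its machine. So each epoch has at least $cB-m\ge cB/2$ promotions. In total there are at least $2c^2>m(c-1)$, and some machine reaches level $c$. The jobs are $mS$-sparse, and there are at most $S^E$ of them. ∎

Now let $\epsilon>0$ be a small absolute constant.

- If $h=\sqrt\Lambda$, use Lemma 6 with $c=\lfloor\min\{s/2,\epsilon\sqrt\Lambda\}\rfloor$.
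- Otherwise $h=\ln s$. Use Lemma 7 with $B=\lceil4h^2/\Lambda\rceil$ and $c=\lfloor\epsilon h/\ln B\rfloor$. The logarithm of the sparsity is $O(\epsilon h)$. The logarithm of the size is $O(\epsilon h(1+h/B))=O(\epsilon\Lambda)$.

If $c=0$, then $g=O(1)$ and there is nothing to prove. Otherwise we have shown the following.

> $(*)$ An adaptive adversary forces makespan $c=\Omega(g)$ with $s$-sparse jobs, using at most $D^{1/10}$ jobs and $D^{1/10}$ dimensions. The optimum is at most 2.

For $D=d$, this is the deterministic lower bound of Theorem 3.

#### 3.1.2 Randomized algorithms

First suppose $s<\ln d$, so that $D<\ln^2d$. Let the adversary in $(*)$ use $d_0\ge m$ dimensions and at most $J$ jobs.

An oblivious adversary guesses the algorithm's answers uniformly at random and plays against its guesses. It does so $m^J$ times, independently, on disjoint sets of dimensions. In each copy all guesses are right with probability at least $m^{-J}$, whatever happened before. So the makespan is at least $c$ with probability at least $1-1/e$, and the optimum is always at most 2. The number of dimensions is $d_0m^J\le\exp(2D^{1/5})$, which is at most $d$ for large $d$.

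If $s\ge\ln d$, then $\Lambda\le2\ln s$ and $G=\Theta(L(s))$. The next lemma covers this case, since it allows $c=\Omega(L(s))$ with only $s$ dimensions.

**Lemma 8 ([ACP18]).** There is a random input with at most $(8c^2)^c$ dimensions, each used by at most $c$ jobs, whose optimum is at most 2 and on which every algorithm has makespan at least $c$ with probability at least $1/2$.

*Proof.* Give $4mc$ jobs independent uniform colors. Create one dimension for each set $A$ of $c$ jobs. Job $j$ uses dimension $A$ if $j\in A$ and the earlier members of $A$ have distinct colors. Scheduling by color gives makespan at most 2.

A job's color is independent of where the algorithm places it. So while every machine holds fewer than $c$ colors, each job brings a new color to its machine with probability at least $1/2$. This can happen at most $mc$ times, and there are $4mc$ jobs. With probability at least $1/2$, some machine therefore receives $c$ jobs of distinct colors. These jobs share a dimension. ∎

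### 3.2 Upper Bounds

#### 3.2.1 Reductions and two tools

An instance is *normalized* if all entries are at most 1 and $\sum_ja_j(k)\le m$ for all $k$. It suffices to achieve expected makespan $O(g)$ on normalized instances. Indeed, the largest entry and the largest average load seen so far are lower bounds on the optimum. We restart and rescale whenever their maximum passes a power of two. The scales of the phases sum to at most four times the optimum.

The *greedy rule* places a job on a machine with the smallest total load in the job's nonzero dimensions. By averaging, this total is at most $s$, so the makespan is at most $s+1$. It remains to achieve $O(G)$.

We do so by playing a risk game in which the steps are jobs and the options are machines.

- The deterministic algorithm minimizes the total risk, and needs $np<1$.
- The randomized algorithm uses Theorem 1, and needs (1) with $\eta=1/d$. If an event occurs, it schedules the remaining jobs by the greedy rule. This adds $O(1)$ to the expected makespan.

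The next two lemmas hold for unrelated machines as well. A *row* is a pair (machine, dimension). Let $K=\ln(md)$, and call an entry *tiny* if it is less than $1/(8K)$. Tiny entries can make $w$ and $\Delta$ unbounded, so we treat them outside the game.

**Lemma 9 (filter).** Suppose that each job comes with a distribution $\nu$ over machines, which may depend on the past. Suppose that in each row, the $\nu$-expected loads of the jobs sum to at most $F$. Then for each job we can find, online, a set of *admissible* machines of $\nu$-measure at least $1/2$, with the following property. If only admissible machines are chosen, tiny entries contribute at most $8F+1$ to every row.

*Proof.* For a row $\rho$, let $A_\rho$ be its load from tiny entries so far. Let $F_\rho$ be the sum of the $\nu$-expectations of these entries. Put $\omega_\rho=e^{K(A_\rho-8F_\rho)}$.

For the current job, let $b_\rho(i)$ be the tiny load that choosing machine $i$ adds to row $\rho$, and let $f_\rho=\mathbb E_\nu b_\rho$. Call $i$ admissible if $\sum_\rho\omega_\rho b_\rho(i)\le2\sum_\rho\omega_\rho f_\rho$. By Markov's inequality, the admissible machines have measure at least $1/2$.

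Since $Kb_\rho(i)\le1$ and $8Kf_\rho\le1$, the new value of $\omega_\rho$ is at most $\omega_\rho(1-4Kf_\rho+2Kb_\rho(i))$. So $\sum_\rho\omega_\rho$ never exceeds its initial value $e^K$. This gives $A_\rho\le8F_\rho+1$. ∎

In every game below, $\mu$ is $\nu$ conditioned on the admissible machines. Thus $\mu\le2\nu$.

**Lemma 10 (row risk).** Fix a row and count only a given class of its entries, all at most $b$. Let $A$ be their load so far. Let $F'$ be the sum of their $\mu$-expectations so far, and suppose that always $F'\le F$. For $\beta,c>0$ let
$$X=\exp\Big(\beta(A-c)+\frac{e^{\beta b}-1}{b}\,(F-F')\Big).$$
Then $X$ does not increase in $\mu$-expectation, and $A<c$ whenever $X<1$. Moreover, $X$ changes only for jobs that can add a counted entry to the row.

*Proof.* For a random $a\in[0,b]$, convexity gives $\mathbb Ee^{\beta a}\le\exp\big(\frac{e^{\beta b}-1}{b}\,\mathbb Ea\big)$. The other statements are immediate. ∎

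Let $\ell=C\Lambda$ for a large absolute constant $C$. We distinguish two cases.

#### 3.2.2 Many machines: $m\ge(4s)^{18}\ell$

In this case we count only entries that are not tiny. Set
$$z=\ln(4s),\quad\beta=\ln z,\quad\gamma=16z,\quad c=19z/\beta,\quad H=m/(4s)^{18}\ge\ell .$$

**Algorithm definition.** Let $A_{ik}$ be the load of row $(i,k)$, and let $V_k=\sum_iA_{ik}\le m$. A row is *full* if $A_{ik}>c-1$. Let $\nu$ be uniform on the machines that have no full row in a dimension where the job has a counted entry. There is one event per dimension, with risk $e^{Y_k-H}$, where
$$Y_k=\sum_iy_{ik},\qquad y_{ik}=e^{\beta(A_{ik}-c)-\gamma V_k/m}.$$

**Algorithm analysis.** A full row has $y_{ik}\ge e^{-\beta-\gamma}\ge(4s)^{-17}$. So until an event occurs, each dimension has at most $(4s)^{17}H=m/(4s)$ full rows. Hence $\nu\le2/m$ and $\mu\le4/m$. By Lemma 9 the makespan is at most $c+17=O(L(s))=O(G)$.

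We check that the risks are valid. Let the job have a counted entry $a$ in dimension $k$, and let $i\sim\mu$. Put $J=y_{ik}(e^{\beta a}-1)$. Then $0\le J\le1$, because $A_{ik}+a\le c$. Also $\mathbb EJ\le4zaY_k/m$. Since $\gamma\le m$, the new value of $Y_k$ is
$$e^{-\gamma a/m}(Y_k+J)\le Y_k-8zaY_k/m+J.$$
As $\mathbb Ee^J\le1+2\,\mathbb EJ\le e^{8zaY_k/m}$, the risk does not increase in expectation.

Initially $Y_k=m(4s)^{-19}\le H/2$, so we may take $p=e^{-H/2}$. There are $n=d$ events. For $D=d$, we have $np<1$ because $H\ge C\ln d$.

For $D=s\ln d$, let $S_t$ be the set of dimensions where job $t$ has a counted entry. We may take $w\le8mK$ and $\Delta\le sw$. The left side of (1) is then at most $(DH)^{O(1)}e^{-H/2}$. This is at most 1 when $C$ is large.

#### 3.2.3 Few machines: $m<(4s)^{18}\ell$

An entry that is not tiny is *large* if it is at least $1/\ell$, and *medium* otherwise. Set
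$$\tau=\lceil\Lambda/h\rceil,\qquad R=\lceil sm\ell\rceil,\qquad\varepsilon=e^{-C'h},\qquad p=\varepsilon^\tau\le D^{-C'},$$
where the constant $C'$ is chosen last.

We have $\tau h\le2\Lambda$ and $\ln R=O(h)$, so $R^\tau=D^{O(1)}$. With $x=h^2/\Lambda\ge1$ we also have $\tau\le2h/x\le4G$. If $m<\tau$, any assignment has makespan less than $\tau$. So assume $m\ge\tau$.

**Algorithm definition.** Form $\tau$ disjoint *tiers* of $\lfloor m/\tau\rfloor$ machines each. A job is sent to the first tier in which none of its large dimensions is *spoiled*, as defined below. The distribution $\nu$ is uniform on that tier. Thus $\mu\le4\tau/m$, and Lemma 10 applies with $F=4\tau$.

*Medium entries.* Each row has an event. Its risk is given by Lemma 10 for the medium entries, with $b=1/\ell$, $\beta=\ell$, and threshold $8\tau+\ln(1/p)/\ell=O(\tau)$. It starts at no more than $p$.

*Large entries.* Apply Lemma 10 to the large entries, with $b=1$ and $\beta=\ln(2+x)$. Let $Z_{k,r}$ be the sum of the resulting quantities over the rows of dimension $k$ in tier $r$. Choose the threshold $c$ so that $Z_{k,r}$ starts at exactly $\varepsilon$. Since $\tau e^\beta\le6h$,
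$$\beta c\le4\tau e^\beta+\ln m+C'h=O(h),\qquad\text{so } c=O(G).$$
Dimension $k$ is spoiled in tier $r$ once $Z_{k,r}\ge1$.

Suppose that no medium event occurs and that no dimension is spoiled in the last tier. Then every job finds a tier. Each row receives at most $c+1$ from large entries, and $O(\tau)$ from medium and tiny ones. The makespan is therefore $O(G)$.

*Tokens.* It remains to define events that protect the last tier. A *link* of dimension $k$ is a pair $(j,k')$ such that job $j$ is large in both $k$ and $k'$, where $k'=k$ is allowed. At most $m\ell$ jobs are large in $k$, so $k$ has at most $R$ links. We number them in order of arrival.

A *token* is a tuple $(k_1,u_1,\dots,u_{\tau-1})\in[d]\times[R]^{\tau-1}$. Its *route* is $k_1,k_2,\ldots$, where $k_{r+1}$ is the dimension named in link $u_r$ of $k_r$. The route ends if that link does not exist. Routes depend only on the input.

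Each token is an event. It starts at position $(k_1,1)$, and at position $(k,r)$ its risk is
$$\varepsilon^{\tau-r}\min\{Z_{k,r},1\}.$$

Tokens move as follows. Suppose job $j$ is sent to tier $r+1\ge2$, and it is the first job sent there that is large in $k'$. Pick a large dimension $k$ of $j$ that is spoiled in tier $r$. Consider the tokens at $(k,r)$ whose $u_r$ is the number of the link $(j,k')$. Before the job is placed, move them to $(k',r+1)$.

**Algorithm analysis.** A move does not change a token's risk, since at that moment $Z_{k,r}\ge1$ and $Z_{k',r+1}=\varepsilon$. By Lemma 10 and concavity, the token risks do not increase in $\mu$-expectation. They start at $p$.

We claim that once a job large in $k$ is sent to tier $r$, position $(k,r)$ has received tokens with every suffix $(u_r,\dots,u_{\tau-1})$. This is clear for $r=1$. It follows for larger $r$ by induction, because a spoiled position has been sent such a job and each link of it is used at most once. In particular, if a dimension is spoiled in tier $\tau$, then some token has risk 1. So the makespan is $O(G)$ as long as no event occurs.

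There are $n\le dR^{\tau-1}+md\le d\cdot D^{O(1)}$ events. Here and below, the exponents do not depend on $C'$. For $D=d$, we get $np<1$ when $C'$ is large.

Now let $D=s\ln d$. Let $S_t$ contain the row events of the medium dimensions of job $t$. Let it also contain all tokens whose route visits a large dimension of job $t$. These sets depend only on the input, and no other risk changes at step $t$.

Each dimension is named in at most $R$ links. So at most $R^{\tau-1}$ routes have a given dimension at a given place. Therefore we may take
$$|S_t|\le s(m+\tau R^{\tau-1}),\qquad w\le\max\{8mK,\tau m\ell\},\qquad\Delta\le2+w\max_t|S_t|.$$
Since $K=O(D)$, all three quantities are $D^{O(1)}$, and so is $\ln(2nd)$. Hence (1) holds when $C'$ is large. This completes the proof of Theorem 3. ∎

### 3.3 Extension to $L_r$ Norms

We prove Corollary 4.

For the lower bound, take the instances of Section 3.1. Append jobs with a single unit entry until every dimension has total load $m$. The announced totals then reveal nothing. There is still a schedule of makespan at most 2, so the optimal $L_r$ norm in each dimension is at most $2(2c)^{1/r}$. With constant probability, the algorithm has norm at least $c$ in some dimension. Its ratio is then at least $c^{1-1/r}/4$.

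The upper bound uses the reduction of [IKKP15], which preserves sparsity. Scale each dimension to total load $m$, and truncate all entries at 1. Schedule this normalized instance, and let $\alpha\ge1$ bound its makespan.

Fix a dimension $k$, and let $\mathrm{OPT}$ be its optimal $L_r$ norm. Then $\mathrm{OPT}^r\ge\max\{m,\sum_ja_j(k)^r\}$.

- Each machine holds at most $\alpha$ entries above 1. The $r$-th powers of the machine loads from these entries sum to at most $\alpha^{r-1}\sum_ja_j(k)^r$.
- The other entries put load at most $\alpha$ on each machine. The corresponding sum is at most $\alpha^{r-1}m$.

By the triangle inequality, the norm is at most $2\alpha^{1-1/r}\,\mathrm{OPT}$. Jensen's inequality gives the bound in expectation. ∎

## 4 Unrelated Machines

We prove Theorem 5.

### 4.1 Lower Bound

Take the input of Lemma 8 with $c=\Omega(L(d))$ and $2c\le m$. Spread each job evenly over the $2c$ machines. The fractional load is at most 1, so this gives the term $L(d)$.

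The term $L(\ln m)$ is due to [LLMV20] and needs only one dimension. Arrange $q^q$ machines in a $q$-ary knockout tournament with $q$ rounds. A match is a unit job spread evenly over its $q$ machines, and a uniformly guessed machine advances. The fractional load is at most 1.

With probability at least $q^{-q^q}$, every guess is the machine that received the job, and then the winner has load $q$. Taking $q^{q^q}$ independent copies forces this with constant probability. The copies fit on $m$ machines for some $q=\Omega(L(\ln m))$.

### 4.2 Upper Bound

**Algorithm definition.** Let $N=md$, $K=\ln N$ and $q=\lceil K\rceil$. For each job, draw $q$ independent machines from $(x_{ij})_i$, and let $\nu$ be uniform on this sample. Obtain $\mu$ from Lemma 9.

Give each row the risk of Lemma 10 for its entries that are not tiny. Use $b=1$, $F=12$, and
$$y=\ln(sK),\qquad\beta=\ln(2+y),\qquad c=C''(1+y)/\beta,$$
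where $C''$ is a large constant. Choose the machines by Theorem 1.

**Algorithm analysis.** The sampled entries of a row are independent variables in $[0,1]$, with total mean at most $q$. By the Chernoff bound, their sum exceeds $6q$ with probability at most $2^{-6q}\le N^{-4}$. The samples do not depend on the algorithm's choices. So we condition on all of them, and assume that no row exceeds $6q$.

The $\nu$-expected load of each row is then at most 6, and its $\mu$-expected load is at most 12. By Lemma 9, tiny entries contribute at most 49.

Let $S_t$ be the set of rows in which job $t$ has a sampled entry that is not tiny. Then $w\le48Kq$ and $\Delta\le qsw$. Hence
$$100\,w\Delta^2\ln\Delta\cdot\ln(2N^3)=e^{O(1+y)},\qquad p=e^{(12-C'')(1+y)}.$$
For large $C''$, condition (1) holds with $\eta=N^{-2}$. The total failure probability is at most $N^{-3}+N^{-2}\le1/N$. Otherwise the makespan is at most $c+49=O(L(s\ln N))$. ∎
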